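# The Capacity Region of Interference Networks with Many Weak Interferers and the Price of "Half the Cake"

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $K$-user Gaussian MIMO interference networks at finite SNR, where the total interference may be strong but each interferer is weak. For arbitrary channel matrices, linear precoding with Gaussian symbols matches every code to within $5M\sigma^{1/3}$ nats per user. Here $M$ is the largest number of antennas, and $\sigma\le1$ is the largest sum of *squared* interference-to-noise ratios at a receiver. Under phase fading we obtain a single-letter capacity region, up to this gap, for all single-antenna networks and for balanced MIMO networks with cross links of any rank. It is the region obtained by treating interference as noise in the replicated network of Yuan, Sun and Jafar. In particular, half the cake is asymptotically the capacity of a symmetric network once the total interference reaches half the signal power. We also prove, for arbitrary codes, that the gain from alignment in this regime requires $\exp(\Theta(K^2))$ independent channel states. The main tool is a conditional entropic central limit theorem whose error per dimension is independent of the blocklength.

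## 1 Introduction

Degrees of freedom (DoF) are studied as a first approximation to capacity. They leave three questions open. What is the capacity at finite SNR? Can nonlinear codes beat linear precoding there? How much channel variation does interference alignment need? We answer all three for large networks in which no individual interferer is prominent.

### 1.1 Half the Cake at Finite SNR

Cadambe and Jafar [2] showed that each user can keep half of its interference-free DoF. Yuan, Sun and Jafar [1] gave a rank condition under which this "half the cake" is optimal for rank-deficient MIMO channels. Their outer bound uses a *replicated network*, with two copies of each user and cross links running only between the copies.

At finite SNR $S$, ergodic alignment [3] achieves $\frac12\log(1+2S)$ per user under phase fading. This is optimal when enough cross links have the same strength as the direct links [4, 5]. At the other extreme, treating interference as noise (TIN) is sum-rate optimal when the total interference is sufficiently small [6, 7]. Neither result covers many weak links that add up to substantial interference.

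### 1.2 Linear Schemes and Channel Diversity

Some bounds in [1] are proved only for linear schemes. The diversity bounds of Bresler and Tse [8] and of Li and Özgür [9] have the same restriction. At the DoF level the restriction on those diversity bounds cannot be removed, because nonlinear alignment achieves half the cake on almost every constant channel [10]. A diversity bound for all codes must therefore work at finite SNR.

### 1.3 Overview

It is tempting to say that a sum of many weak interferers is Gaussian. However, the blocklength tends to infinity while $K$ stays fixed, so the usual central limit theorem does not apply. Its conclusion can even fail: if the interferers use codes of very low rate, their sum is decodable. The following repair drives all our outer bounds.

**Key Insight:** *After a very noisy copy of each codeword is revealed, the interference has almost the entropy of a Gaussian vector, for every code and every blocklength.*

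Adding a weak side channel to regularize a distribution is an idea from [11, 12]. Projecting score functions is classical in entropic central limit theorems [13]. We combine the two, using the noise in the side channel to suppress the nonlinear terms.

This reduces arbitrary codes to linear ones (Theorem 2). We then optimize over linear schemes exactly, which gives the capacity region (Theorem 3). The same reduction gives the diversity threshold (Theorem 4).

The gaps in these theorems are small only when the individual cross links are below the noise level. In a symmetric network, the *total* interference-to-noise ratio (INR) may be as large as $o(\sqrt K)$, and the SNR is unrestricted.

Section 2 gives the model and Section 3 the results. Section 4 connects them to earlier results, and Section 5 gives examples. The longer proofs are in the appendices.

*Notation:* Logarithms are natural. The identity matrix is $\mathbf I$, the operator norm is $\|\cdot\|$, and $\preceq$ is the positive semidefinite order.

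## 2 System Model

### 2.1 The $K$-user MIMO Interference Channel

Transmitter $k$ has $M_k\le M$ antennas and an independent message for Receiver $k$, which has $N_k\le M$ antennas and observes
$$Y_k(t)=\sum_{j=1}^K H_{kj}(t)X_j(t)+Z_k(t),\qquad Z_k(t)\sim\mathcal{CN}(0,\mathbf I).$$
For every channel realization, a code of length $n$ satisfies $\frac1n\sum_t\mathbb E|X_j(t)|^2\le M_j$. All nodes know the channels. The outer bounds allow this knowledge to be noncausal.

Define $M_\Sigma=\sum_kM_k$ and
$$\delta_{kj}=\sup_t\|H_{kj}(t)\|^2,\qquad \sigma=\max_k\sum_{j\ne k}\delta_{kj}^2 .$$
If $K-1$ single-antenna interferers share a total INR $\Lambda$ equally, then $\sigma=\Lambda^2/(K-1)$.

### 2.2 Linear Schemes

Stack the real and imaginary parts of $n$ channel uses and rescale. The channel becomes $Y_k=\sum_jH_{kj}X_j+Z_k$, where $Z_k$ is a standard real Gaussian vector, $X_j\in\mathbb R^{d_j}$, $d_j=2nM_j$, and $\mathbb E|X_j|^2\le d_j$.

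A *linear scheme* $Q$ uses independent inputs $X_j\sim\mathcal N(0,Q_j)$ with $\operatorname{tr}Q_j\le d_j$, and treats interference as noise. This includes symbol extensions and asymmetric signaling. Against a set $T$ of interferers, User $k$ gets the rate
$$r_k^T(Q)=\frac1{2n}\log\frac{\det(\mathbf I+C_k^T+H_{kk}Q_kH_{kk}^{\mathsf T})}{\det(\mathbf I+C_k^T)},\qquad C_k^T=\sum_{j\in T}H_{kj}Q_jH_{kj}^{\mathsf T}. \tag{1}$$
We omit $T$ when it contains every $j\neq k$.

### 2.3 Phase Fading and Balanced Networks

Under *phase fading*, $H_{kj}(t)=e^{i\theta_{kj}(t)}G_{kj}$. The matrices $G_{kj}$ are fixed, and the phases are uniform and independent across links and time.

Call the network *balanced* if $N_k=M_k$ and the users can be partitioned into classes such that, for all classes $a,b$:

1. For $k\in a$, the matrix $G_{kk}$ is $\sqrt{S_a}$ times a unitary matrix.
2. For $k\in a$, we have $\sum_{j\in b\setminus\{k\}}G_{kj}G_{kj}^\dagger=\Lambda_{ab}\mathbf I$.
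3. The sum $\sum_{k\in a\setminus\{j\}}G_{kj}^\dagger G_{kj}$ is the same multiple of the identity for all $j\in b$.

The *class rate* is the rate per antenna, $\bar R_a=\sum_{k\in a}R_k/\sum_{k\in a}M_k$.

**Every single-antenna network is balanced.** Take one class per user, with $S_k=|G_{kk}|^2$, $\Lambda_{kj}=|G_{kj}|^2$ for $j\ne k$, and $\Lambda_{kk}=0$. Class rates are then user rates.

## 3 Results

### 3.1 The Capacity Region and the Optimality of Half the Cake

**Definition 1.** Let $\mathcal R^*$ be the closure of the set of nonnegative tuples satisfying
$$\bar R_a\le\mathbb E\log\left(1+\frac{S_aP_a}{1+\sum_b\Lambda_{ab}P_b'}\right)\quad\text{for all }a. \tag{2}$$
Here $P,P'$ range over finitely supported nonnegative random vectors such that $(P,P')$ and $(P',P)$ have the same law, and $\mathbb EP_a\le1$ for all $a$.

This convex region describes TIN with power control in the replicated network of [1]. One copy of the users has powers $P$, and the other has powers $P'$. Carathéodory's theorem shows that, with $A$ classes, $2A+1$ values of $(P,P')$ and their swaps suffice.

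The replicated network was introduced as an outer bound. Pairing channel states as in [3] realizes it physically.

**Theorem 1.** *In a balanced phase-fading network, every tuple of class rates in $\mathcal R^*$ is achievable.*

*Proof:* Suppose times $t,s$ have equal cross channels and opposite direct channels. In class $b$, send
$$X_j(t)=\frac{W_j+W_j'}{\sqrt2},\qquad X_j(s)=\frac{W_j-W_j'}{\sqrt2},$$
with independent $W_j\sim\mathcal{CN}(0,P_b\mathbf I)$ and $W_j'\sim\mathcal{CN}(0,P_b'\mathbf I)$. Then
$$\frac{Y_k(t)-Y_k(s)}{\sqrt2}=H_{kk}(t)W_k+\sum_{j\ne k}H_{kj}(t)W_j'+\text{unit noise}.$$
The normalized sum of the outputs has the same form with $W$ and $W'$ exchanged. Treating interference as noise and time sharing over $(P,P')$ gives (2).

To find such pairs, quantize each phase into $q$ equal arcs, with $q$ even. The *partner* of a cell of channel states is obtained by adding $\pi$ to all direct phases. Match the $i$th visit to each cell with the $i$th visit to its partner. By the law of large numbers, all but a vanishing fraction of the times are matched. The paired channel differs from the ideal one by $O(1/q)$, so its Gaussian rates converge to (2) as $q\to\infty$. ∎

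The outer bound needs no fading, balance or genericity.

**Theorem 2.** *Fix arbitrary channel matrices, any blocklength $n$, any independent inputs meeting the power constraints, and $0<\tau\le1$. There is a linear scheme $Q$ with $Q_j\preceq\mathbf I/\tau$ such that*
$$\frac1nI(X_k;Y_k)\le r_k^T(Q)+5M\tau$$
*for every user $k$ and every set $T$ of its interferers with $\sum_{j\in T}\delta_{kj}^2\le\tau^3$.*

*Remark:* By Fano's inequality, linear schemes therefore achieve the whole capacity region of any constant or periodic channel with $\sigma\le1$, to within $5M\sigma^{1/3}$ per user. The gap does not involve the direct channels.

The proof rests on the following central limit theorem. Write $e_j(t)$ for the minimum mean squared error in estimating $X_j$ from $\sqrt t\,X_j$ plus standard Gaussian noise.

**Lemma 1.** *Let $X_j$ be independent real random vectors with finite second moments. Suppose $\|H_j\|^2\le\delta_j$ and $t_j>0$. Let*
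$$U=\sum_jH_jX_j+Z\in\mathbb R^d,\qquad V_j=\sqrt{t_j}\,X_j+Z_j',$$
*with independent standard Gaussian noises. Put $V=(V_j)_j$, $Q_j=\mathbb E\operatorname{Cov}(X_j|V_j)$, and $C=\sum_jH_jQ_jH_j^{\mathsf T}$. Then*
$$h(U|V)\ge\frac12\log\det\big(2\pi e(\mathbf I+C)\big)-\sum_j\delta_j\big[e_j(t_j)-e_j(t_j+\delta_j)\big]-\frac d2\sum_j\frac{\delta_j^2}{t_j^2}.$$

Lemma 1 is proved in Appendix A.

*Proof of Theorem 2:* Choose $t_j$ to minimize the continuous function $e_j(t)+d_jt/\tau$ over $t\ge\tau$. Since $0\le e_j\le d_j$, comparison with $t=\tau$ and with $t=t_j+\delta$ gives
$$\tau\le t_j\le2\tau,\qquad e_j(t_j)-e_j(t_j+\delta)\le d_j\delta/\tau\quad\text{for all }\delta\ge0. \tag{3}$$
Define $V_j$ and $Q_j$ as in Lemma 1. They do not depend on $k$ or $T$. Clearly $\operatorname{tr}Q_j\le d_j$, and the estimator $V_j/\sqrt{t_j}$ shows that $Q_j\preceq\mathbf I/\tau$.

Give Receiver $k$ all of $V$ and the interfering inputs outside $T$. With $U=\sum_{j\in T}H_{kj}X_j+Z_k$, independence gives
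$$I(X_k;Y_k)\le I(X_k;V_k)+h(H_{kk}X_k+U\,|\,V)-h(U|V).$$
The first term is at most $d_kt_k/2\le2nM\tau$. The second is at most the entropy of a Gaussian vector with covariance $\mathbf I+C_k^T+H_{kk}Q_kH_{kk}^{\mathsf T}$. Apply Lemma 1 and (3) to the third. Since $\sum_{j\in T}\delta_{kj}^2\le\tau^3$ and all dimensions are at most $2nM$,
$$\frac1nI(X_k;Y_k)\le r_k^T(Q)+M(2\tau+2\tau^2+\tau)\le r_k^T(Q)+5M\tau.\qquad∎$$

It remains to optimize over linear schemes of unbounded length.

**Lemma 2.** *In a balanced network, for every $n$ and every realization of the phases, the class rates of every linear scheme lie in $\mathcal R^*$.*

Lemma 2 is proved in Appendix B. Together, these results give the capacity region.

**Theorem 3.** *Consider a balanced phase-fading network with $\sigma\le1$, for example a single-antenna network with arbitrary SNRs and INRs meeting this condition. Its capacity region $\mathcal C$ of class rates satisfies*
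$$\mathcal R^*\subseteq\mathcal C\subseteq\mathcal R^*+\big[0,\,5M\sigma^{1/3}\big]^A,$$
*where $A$ is the number of classes.*

*Proof:* The first inclusion is Theorem 1. For the second, Fano's inequality bounds $R_k$ by the average of $I(X_k;Y_k)/n$ over the phases, up to a vanishing term. For each realization, apply Theorem 2 with $\tau=\sigma^{1/3}$ (or $\tau\to0$ if $\sigma=0$), and then Lemma 2. Averaging preserves membership in the closed convex set $\mathcal R^*$. ∎

For a single class with parameters $(S,\Lambda)$, the region is an interval $[0,c(S,\Lambda)]$.

**Corollary 1.** *The value $c(S,\Lambda)$ is the upper concave envelope, evaluated at $p=1$, of*
$$p\longmapsto\max\left\{\log\Big(1+\frac{Sp}{1+\Lambda p}\Big),\ \frac12\log(1+2Sp)\right\},\qquad p\ge0. \tag{4}$$
*In particular, suppose that deleting some cross links of a phase-fading network leaves a single-class balanced network with $\Lambda\ge S/2$ and $\sigma\le1$. Whatever the deleted links, the sum capacity of the original network satisfies*
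$$0\le C_\Sigma-\frac{M_\Sigma}2\log(1+2S)\le5KM\sigma^{1/3}.$$

*Proof:* Put $(P,P')=(p+x,p-x)$. The average of the integrand in (2) and its swap is
$$\frac12\log\frac{(1+(S+\Lambda)p)^2-(S-\Lambda)^2x^2}{(1+\Lambda p)^2-\Lambda^2x^2}.$$
This is monotone in $x^2$, so its maximum is at $x=0$ or $|x|=p$. These give the two terms of (4).

The second term is at least the first whenever $2\Lambda(1+\Lambda p)\ge S$, and otherwise it is smaller for $p>0$. Thus $\Lambda\ge S/2$ gives $c=\frac12\log(1+2S)$.

For the outer bound, let $T$ in Theorem 2 consist of the retained links, and apply Lemma 2. The scheme of Theorem 1 with $(P,P')=(2,0)$ cancels all interference, including that on the deleted links. ∎

### 3.2 The Price of Half the Cake

Consider the symmetric single-antenna network with SNR $S$ and with INR $\delta$ on every cross link. Put $\Lambda=(K-1)\delta$.

Suppose only $L$ channel states are available, for example $L$ frequency tones. Their phases are drawn independently and uniformly, and are then fixed. Codes may span all tones and arbitrarily many time slots. Let $C_L$ be the sum capacity per tone use, divided by $K$. A constant channel has $L=1$.

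**Theorem 4.** *For any integer $1\le m\le K-1$, put*
$$\varepsilon=\left[m\delta^2\Big(1+\frac{m\log L}{(K-1)^2}\Big)\right]^{1/3}.$$
*If $0<\varepsilon\le1$, then*
$$\mathbb EC_L\le\log\Big(1+\frac S{1+m\delta}\Big)+19\varepsilon. \tag{5}$$
*For every even $q\ge6$ with $q^{K^2}\le L$,*
$$\mathbb EC_L\ge\Big(1-\sqrt{q^{K^2}/L}\Big)\,c(S,\Lambda)-\frac{10(1+\Lambda)}{q^2}. \tag{6}$$
*Consequently, for fixed $S$ and $\Lambda$,*
$$\lim_{K\to\infty}\mathbb EC_L=\begin{cases}\log\big(1+\frac S{1+\Lambda}\big)&\text{if }(\log L)/K^2\to0,\\[2pt] c(S,\Lambda)&\text{if }(\log L)/K^2\to\infty.\end{cases}$$

The proof is in Appendix C.

*Remark:* The proof of (5) bounds mutual information on every block. A code of length $n$ for the phase-fading channel sees only $L=n$ states. So, for fixed $S$ and $\Lambda$, codes with vanishing error probability that beat TIN by a fixed amount per user need blocklength $\exp(\Omega(K^2))$. The exponential delay of ergodic alignment is unavoidable here, even with noncausal channel knowledge.

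## 4 Recovering and Extending Prior Results

### 4.1 Bottleneck Links and Reduced Ranks

At $\Lambda=S$, the gap in Corollary 1 disappears and the links need not be weak.

**Proposition 1.** *A single-class balanced phase-fading network with $\Lambda=S$ has $C_\Sigma=\frac{M_\Sigma}2\log(1+2S)$.*

*Proof:* Theorem 1 gives achievability. For the converse, fix the phases and put $\Omega_{kj}=H_{kj}/\sqrt S$ and $V_j=\sqrt S X_j+Z_j'$. By balance, the interference plus noise $U_k$ has the law of $\sum_{j\ne k}\Omega_{kj}V_j$.

Anantharam, Jog and Nair [14] show that independent Gaussians suffice in the supremum of $\sum_jh(V_j)-\sum_kh(U_k)$, when the $V_j$ are independent with finite variance and entropy and the $U_k$ are fixed surjective linear images of them. For Gaussians with covariances $\Gamma_j$, concavity of the logarithm and balance give
$$\sum_k\log\det\sum_{j\ne k}\Omega_{kj}\Gamma_j\Omega_{kj}^{\mathsf T}\ge\sum_k\sum_{j\ne k}\operatorname{tr}\big(\Omega_{kj}(\log\Gamma_j)\Omega_{kj}^{\mathsf T}\big)=\sum_j\log\det\Gamma_j .$$
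Hence $\sum_kh(U_k)\ge\sum_kh(V_k)$ for all inputs.

Now add the bounds $I(X_k;Y_k)=h(Y_k)-h(U_k)$ and $I(X_k;Y_k)\le h(V_k)-h(Z_k)$. The average output variance per dimension is at most $1+2S$, so
$$2\sum_kI(X_k;Y_k)\le\sum_k[h(Y_k)-h(Z_k)]\le nM_\Sigma\log(1+2S).\qquad∎$$

This recovers the result of [4] when the bottleneck links form disjoint cycles covering all users. It also applies to the partial permutation matrices built in [1, Appendix B] from the reduced-rank condition, after scaling by $\sqrt S$. Balance is thus a finite-SNR counterpart of that condition.

### 4.2 Noisy Interference

The theorems of [6, 7] give exact optimality of TIN for sufficiently small total interference. Theorem 4 with $L=1$ gives asymptotic optimality for *every* fixed $S$ and $\Lambda$, in large symmetric networks with random constant phases.

## 5 Examples

### 5.1 Example 1: Rank-One Cross Channels

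Let every node have $M$ antennas, with $M$ dividing $K-1$, and let each direct matrix be $\sqrt S$ times a unitary. Choose any orthonormal bases $(u_{k,r})_r$ at the receivers and $(v_{j,r})_r$ at the transmitters. Set
$$G_{kj}=\sqrt{\tfrac{M\Lambda}{K-1}}\;u_{k,r}v_{j,r}^\dagger,\qquad r=\big((j-k)\bmod K\big)\bmod M .$$
This network is balanced with one class, and $\sigma=M^2\Lambda^2/(K-1)$. Its phase-fading capacity per antenna therefore tends to $c(S,\Lambda)$ as $K\to\infty$.

### 5.2 Example 2: Growing SNR

In Section 3.2, take $S=\Lambda=K^{0.4}$. Under phase fading, the capacity per user is $\frac12\log(1+2K^{0.4})$. With any $L\le e^K$ tones, (5) with $m=K-1$ and TIN show that $\mathbb EC_L\to\log2$. Each user gets just one bit.

### 5.3 Example 3: Fixed Link Strengths

The links need not weaken as $K$ grows. Fix $0<\delta\le S$ with $S\delta\le1/3$, and suppose $\log L=o(K^2)$. Taking $m=\lceil S^{3/4}\delta^{-5/4}\rceil$ in (5) gives
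$$\limsup_{K\to\infty}\mathbb EC_L\le25(S\delta)^{1/4}.$$
For small $\delta$, this is an arbitrarily small fraction of the rate $\frac12\log(1+2S)$ available under phase fading.

## 6 Conclusion

When interference comes from many weak sources, arbitrary codes reduce to linear ones. Under phase fading, linear schemes reduce in turn to power control in the replicated network, which therefore determines the capacity region. In symmetric networks, the gain over TIN appears only at diversity $\exp(\Theta(K^2))$.

Two problems are not resolved here. One is an explicit region when the magnitudes also fade. The other is the diversity threshold when individual cross links are above the noise level, where lattice alignment becomes available.

## Appendix

### A Proof of Lemma 1

Define
$$m_j=\mathbb E[X_j|V_j],\qquad \mu_j=\mathbb E[X_j\,|\,V_j,\ H_jX_j+Z],\qquad Q_j'=\operatorname{Cov}(X_j-\mu_j).$$
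Then $\operatorname{Cov}(\mu_j-m_j)=Q_j-Q_j'$. Put $B=\sum_jH_j(Q_j-Q_j')H_j^{\mathsf T}$, so that $0\preceq B\preceq C$.

The observation $H_jX_j+Z$ is a degraded version of an observation of $X_j$ at SNR $\delta_j$. Hence $\operatorname{tr}Q_j'\ge e_j(t_j+\delta_j)$, and
$$\operatorname{tr}B\le\sum_j\delta_j\big[e_j(t_j)-e_j(t_j+\delta_j)\big]. \tag{7}$$
Write $|x|_*^2=x^{\mathsf T}(\mathbf I+C)^{-1}x$.

**Step 1: From entropy to a mean square.** Let $f$ be the conditional density of $U$ given $V$. Let $g$ be the Gaussian density with mean $\bar m=\sum_jH_jm_j$ and covariance $\mathbf I+C$. Since $\operatorname{Cov}(U-\bar m)=\mathbf I+C$,
$$\Delta:=\tfrac12\log\det\big(2\pi e(\mathbf I+C)\big)-h(U|V)=\mathbb E\,D(f\|g).$$
The Gaussian logarithmic Sobolev inequality [15] states that
$$D(f\|g)\le\tfrac12\,\mathbb E_f\big|(\mathbf I+C)\nabla\log(f/g)\big|_*^2 .$$
Differentiating the Gaussian convolution gives $\nabla\log f(U)=-\mathbb E[Z|U,V]$. Therefore
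$$(\mathbf I+C)\nabla\log(f/g)(U)=\mathbb E\Big[\sum_jH_j(X_j-m_j)-CZ\ \Big|\ U,V\Big].$$
By independence, $\mu_j$ is the conditional mean of $X_j$ given $U$, $V$ and all the other inputs. The tower property thus lets us replace each $X_j$ by $\mu_j$ in the last display. Jensen's inequality yields
$$\Delta\le\tfrac12\,\mathbb E|F|_*^2,\qquad F=\sum_jH_j(\mu_j-m_j)-CZ. \tag{8}$$

**Step 2: The dependence on $Z$ is almost linear.** The vector $X_j-m_j$ is centered and independent of $Z$, so
$$\mathbb E[\mu_j-m_j|Z]=\mathbb E[\mu_j-X_j|Z].$$
Expand this function of $Z$ in Hermite polynomials. Its constant term is zero. The error $\mu_j-X_j$ is orthogonal to $H_jX_j+Z$, so $\mathbb E[(\mu_j-X_j)Z^{\mathsf T}]=Q_j'H_j^{\mathsf T}$. Hence
$$\mathbb E[\mu_j-m_j|Z]=Q_j'H_j^{\mathsf T}Z+\nu_j, \tag{9}$$
where $\nu_j$ has only terms of degree at least two.

The estimate $\mu_j$ is a function of the sufficient statistic
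$$(t_j\mathbf I+H_j^{\mathsf T}H_j)X_j+\xi_j,\qquad \xi_j=\sqrt{t_j}\,Z_j'+H_j^{\mathsf T}Z .$$
Since $X_j$ is independent of $(\xi_j,Z)$, the left side of (9) equals $\mathbb E[\phi_j(\xi_j)|Z]$, where $\phi_j(\xi_j)=\mathbb E[\mu_j-X_j|\xi_j]$. Note that $\operatorname{Cov}(\phi_j)\preceq Q_j'\preceq Q_j$.

The squared canonical correlations of the jointly Gaussian pair $(\xi_j,Z)$ are eigenvalues of $(t_j\mathbf I+H_j^{\mathsf T}H_j)^{-1}H_j^{\mathsf T}H_j$. They are at most $\delta_j/t_j$. In canonical coordinates, conditioning on $Z$ multiplies each Hermite coefficient of degree $\ell$ by a product of $\ell$ correlations (Mehler's formula). Applying this to every linear functional of $\phi_j$, with $\ell\ge2$, gives
$$\operatorname{Cov}(\nu_j)\preceq(\delta_j/t_j)^2Q_j. \tag{10}$$

**Step 3: Summing the errors.** Put $\zeta_j=\mu_j-m_j-\mathbb E[\mu_j-m_j|Z]$. By (9),
$$F=\sum_jH_j\zeta_j-BZ+\sum_jH_j\nu_j .$$
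The three terms are orthogonal. The first has conditional mean zero given $Z$, and the other two have disjoint Hermite degrees.

Given $Z$, the $\zeta_j$ are independent and centered. Thus
$$\mathbb E\Big|\sum_jH_j\zeta_j\Big|_*^2\le\sum_j\mathbb E|H_j(\mu_j-m_j)|^2=\operatorname{tr}B.$$
Since $B\preceq\mathbf I+C$, we also have $\mathbb E|BZ|_*^2\le\operatorname{tr}B$.

Finally, put $w_j=\operatorname{tr}\big((\mathbf I+C)^{-1}H_jQ_jH_j^{\mathsf T}\big)$, so that $\sum_jw_j\le d$. The triangle inequality, (10) and Cauchy–Schwarz give
$$\mathbb E\Big|\sum_jH_j\nu_j\Big|_*^2\le\Big(\sum_j\frac{\delta_j}{t_j}\sqrt{w_j}\Big)^2\le d\sum_j\frac{\delta_j^2}{t_j^2}.$$
Substituting these three bounds into (8) and using (7) proves the lemma. ∎

### B Proof of Lemma 2

Represent the spectrum of a symmetric matrix by the nonincreasing step function on $[0,1]$ that gives each eigenvalue an interval of equal length.

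Let $p_b$ be the spectrum of $\mathbf Q_b=\bigoplus_{j\in b}Q_j$. The power constraints give $\int_0^1p_b\le1$. Fix a class $a$, let $y$ be the spectrum of $\mathbf C_a=\bigoplus_{k\in a}C_k$, and put
$$y^*=\sum_b\Lambda_{ab}\,p_b .$$

**Step 1: $y^*$ majorizes $y$.** By (1), $\mathbf C_a=\sum_b\Phi_b(\mathbf Q_b)$ for positive linear maps $\Phi_b$. Condition 2 of balance gives $\Phi_b(\mathbf I)=\Lambda_{ab}\mathbf I$. Condition 3 says that $\Phi_b$ multiplies the dimension-normalized trace by a constant. Evaluating at $\mathbf I$ shows that this constant is $\Lambda_{ab}$. In particular, $\int_0^1y=\int_0^1y^*$.

For $v\in(0,1)$, apply $\Phi_b$ to
$$\mathbf Q_b\preceq p_b(v)\mathbf I+\big(\mathbf Q_b-p_b(v)\mathbf I\big)_+$$
and sum over $b$. This gives $\mathbf C_a\preceq y^*(v)\mathbf I+E$, where $E\succeq0$ has normalized trace $\int_0^v(y^*(u)-y^*(v))\,du$. Therefore
$$\int_0^vy\le\int_0^vy^*\quad\text{for all }v,\ \text{with equality at }v=1. \tag{11}$$

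**Step 2: The best arrangement of the signal.** Fiedler's inequality [16] states that positive semidefinite $d\times d$ matrices with decreasing eigenvalues $(\alpha_i)$ and $(\beta_i)$ have a sum whose determinant is at most $\prod_i(\alpha_i+\beta_{d+1-i})$.

The received signal covariance of class $a$ has spectrum $S_ap_a$. Put $s(u)=S_ap_a(1-u)$ and $\psi(x,s)=\log\big(1+\frac s{1+x}\big)$. Fiedler's inequality gives
$$\bar R_a\le\int_0^1\psi(y(u),s(u))\,du. \tag{12}$$

**Step 3: Replacing $y$ by $y^*$.** The derivative
$$\partial_x\psi(x,s)=\frac1{1+x+s}-\frac1{1+x}$$
is nondecreasing in $x$ and nonincreasing in $s$. So $\psi$ is convex in $x$, and $w(u)=\partial_x\psi(y(u),s(u))$ is nonincreasing. Convexity, summation by parts and (11) give
$$\int_0^1\big[\psi(y^*,s)-\psi(y,s)\big]\ge\int_0^1w\,(y^*-y)\ge0 .$$

Take $u$ uniform on $[0,1]$, and set $P_b=p_b(1-u)$ and $P_b'=p_b(u)$. This pair is admissible in Definition 1 and does not depend on $a$. With (12), the last inequality gives (2) for every class. ∎

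### C Proof of Theorem 4

#### C.1 Outer Bound

Fix the phases, a block of $n$ tone uses, and independent inputs. Take $Q$ from Theorem 2 with $\tau=\varepsilon$. Since $m\delta^2\le\varepsilon^3$, the theorem applies to every set of $m$ interferers. Choose such a set $T$ uniformly at random for each receiver. Then
$$\tfrac1nI(X_k;Y_k)\le\mathbb E_T\,r_k^T(Q)+5\varepsilon. \tag{13}$$

Each real channel matrix is a scalar multiple of a block diagonal matrix of plane rotations. One unitary change of basis diagonalizes all of them. Label the resulting $2n$ coordinates by $\alpha=(s,\pm)$, where $s$ is the tone. On coordinates with this label, link $(k,j)$ has phase factor $\chi_{kj}(\alpha)=e^{\pm i\theta_{kj}(s)}$.

Partition matrices into blocks by label, and let $\Pi$ set the off-diagonal blocks to zero. Put
$$\bar Q=\frac1K\sum_j\Pi(Q_j),\qquad \|E\|_2^2=\frac1{2n}\operatorname{tr}E^\dagger E.$$
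The two bounds on $Q_j$ give $\|Q_j\|_2^2\le1/\varepsilon$. We show that, on average, all receivers see nearly the same interference covariance $m\delta\bar Q$.

**Step 1: Sampling.** Let $\bar C_k=\mathbb E_TC_k^T$. Sampling without replacement has no larger variance than sampling with replacement. Hence
$$\mathbb E_T\|C_k^T-\bar C_k\|_2^2\le m\delta^2/\varepsilon\le\varepsilon^2. \tag{14}$$

**Step 2: Mixing by the phases.** The $(\alpha,\beta)$ block of $\bar C_k-m\delta\bar Q$ is $m\delta\sum_j\Xi^{\alpha\beta}_{kj}Q_j^{\alpha\beta}$, where the $K\times K$ matrix $\Xi^{\alpha\beta}$ has entries
$$\Xi^{\alpha\beta}_{kj}=\mathbf 1_{j\ne k}\frac{\chi_{kj}(\alpha)\overline{\chi_{kj}(\beta)}}{K-1}-\frac{\mathbf 1_{\alpha=\beta}}K .$$
Let $\lambda=\max_{\alpha,\beta}\|\Xi^{\alpha\beta}\|$. Summing squares entry by entry gives
$$\frac1K\sum_k\|\bar C_k-m\delta\bar Q\|_2^2\le(m\delta\lambda)^2/\varepsilon. \tag{15}$$
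This holds however $Q$ depends on the phases.

For $\alpha=\beta$, the norm of $\Xi^{\alpha\beta}$ is $1/(K-1)$. For $\alpha\ne\beta$, the off-diagonal entries of $(K-1)\Xi^{\alpha\beta}$ are independent uniform phases. For fixed unit vectors $x,z$, Hoeffding's inequality gives
$$\Pr\big[(K-1)\operatorname{Re}(z^\dagger\Xi^{\alpha\beta}x)>u\big]\le e^{-u^2/2}.$$
The unit sphere of $\mathbb C^K$ has a $\frac14$-net of size at most $9^{2K}$. The operator norm is at most twice the maximum of this form over pairs of net points. A union bound therefore gives, for $v\ge1/8$,
$$\Pr\big[(K-1)^2\lambda^2>8v\big]\le4L^2\,9^{4K}e^{-v}.$$
Integrating, we get $(K-1)^2\,\mathbb E\lambda^2\le80K+16\log L$. Since $mK\le2(K-1)^2$, it follows that $(m\delta)^2\,\mathbb E\lambda^2\le160\varepsilon^3$.

By (14) and (15), the mean of $\|C_k^T-m\delta\bar Q\|_2$ over $k$, $T$ and the phases is at most $(1+\sqrt{160})\varepsilon\le14\varepsilon$.

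**Step 3: A common covariance gives no gain.** The gradient of the log-determinant ratio in (1) with respect to $C_k^T$ has operator norm at most one. So $r_k^T$ is 1-Lipschitz in $C_k^T$ for the norm $\|\cdot\|_2$. Replacing every $C_k^T$ by $m\delta\bar Q$ thus changes the mean rate by at most $14\varepsilon$.

Applying $\Pi$ cannot decrease the determinant of a positive definite matrix (Fischer's inequality). It fixes $\bar Q$ and sends the signal covariance of User $k$ to $S\,\Pi(Q_k)$. By concavity of $\log\det$, the rate after replacement, averaged over $k$, is at most
$$\frac1{2n}\log\frac{\det\big(\mathbf I+(S+m\delta)\bar Q\big)}{\det\big(\mathbf I+m\delta\bar Q\big)}\le\log\Big(1+\frac S{1+m\delta}\Big).$$
The last step holds because $x\mapsto\log\frac{1+(S+m\delta)x}{1+m\delta x}$ is increasing and concave, and the eigenvalues of $\bar Q$ have mean at most one. With (13) and Fano's inequality, this proves (5).

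#### C.2 Achievability

Match tones in partner cells, as in Theorem 1. The occupancies of two partner cells differ by at most $\sqrt{2Lq^{-K^2}}$ in expectation. Summing over the pairs of cells, the expected unmatched fraction is at most $\sqrt{q^{K^2}/L}$. Leave those tones unused.

On a matched pair, repeat a Gaussian symbol of power $p$ and take the normalized difference of the outputs. Each phase error is at most $2\pi/q$. So the signal power is at least $2Sp(1-\pi^2/q^2)$, and the interference power is at most $2\pi^2\Lambda p/q^2$. For $q\ge6$, the rate per tone is at least
$$\tfrac12\log(1+2Sp)-\pi^2(1+\Lambda p)/q^2 .$$
TIN achieves the first term of (4) without loss. Time sharing with mean power at most one proves (6).

#### C.3 The Limits

If $\log L=o(K^2)$, take $m=K-1$ in (5). Then $\varepsilon\to0$, and TIN gives the matching lower bound.

If $(\log L)/K^2\to\infty$, use (6) with $q$ fixed, and then let $q\to\infty$. Theorem 2 and Lemma 2 hold for every realization of the phases, so they give the matching bound $C_L\le c(S,\Lambda)+5\sigma^{1/3}$. ∎
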